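\documentclass[]{article}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NPV}[1]{\mathrm{NP}_{#1}\mathrm{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\title{Alternating Trees in the Polynomial Hierarchy\\ and the Narrowing-Gap Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\large

\maketitle

\begin{abstract}
We carry the method of alternating labeled trees, which classifies the $\omega$-regular $k$-partitions, over to the polynomial hierarchy. As a result, we prove the conjecture of Hemaspaandra, Ogihara and Wechsung that, unless the polynomial hierarchy collapses, their narrowing-gap condition describes exactly when the number of solutions of NP functions can be reduced. The description extends to infinite cardinality types. Under the same hypothesis, we show that the fine hierarchy over the polynomial hierarchy collapses at none of its $\varepsilon_0$ levels, and prove a fractional version of the Embedding Conjecture of Kosub and Wagner.

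{\em Keywords.} Multivalued NP function, refinement, narrowing-gap condition, polynomial hierarchy, fine hierarchy, labeled tree, $k$-partition.
\end{abstract}

\section{Introduction}\label{in}

A nondeterministic polynomial-time machine may output several solutions for the same input. Can one discard some of them, in such a way that at least one solution survives whenever there is one? L.~Hemaspaandra, A.~Naik, M.~Ogihara and A.~Selman \cite{hnos} proved that two solutions cannot always be reduced to one unless the polynomial hierarchy (PH) collapses. Further results of this kind were obtained in \cite{og,nrrs}. In particular, $k+1$ solutions cannot always be reduced to at most $k$ unless PH collapses \cite{nrrs}.

L.~Hemaspaandra, M.~Ogihara and G.~Wechsung \cite{how} posed the general problem. For a set $A$ of positive integers (a cardinality type), let $\NPV{A}$ be the class of NP functions whose number of solutions is always in $A\cup\{0\}$. For which $A,B$ does every function in $\NPV{A}$ have a refinement in $\NPV{B}$? For finite types they found a sufficient condition, the narrowing-gap condition, and conjectured that it is also necessary unless PH collapses. They confirmed this for several families of pairs $A,B$. S.~Kosub \cite{ko} obtained the necessity from another hypothesis, the strictness of the Boolean hierarchy of NP-partitions over posets, and described the inclusions that hold relative to all oracles. To our knowledge, the conjecture itself has remained open.

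Two related questions grew out of J.~Kadin's theorem \cite{ka} that the Boolean hierarchy over NP does not collapse unless PH does. V.~Selivanov \cite{s94} introduced two refinements of PH, the plus-hierarchy and the longer fine hierarchy (FH), which has $\varepsilon_0$ levels. He extended Kadin's theorem to the former; we know of no such extension to the latter. S.~Kosub and K.~Wagner \cite{kw} replaced sets by $k$-partitions and named the levels by labeled lattices. Their Embedding Conjecture says that, if PH does not collapse, inclusions between levels come only from morphisms between the lattices.

The corresponding questions in topology and automata theory are well understood \cite{km,s21}. Our starting point is the proof by V.~Selivanov \cite{s21} that the Wadge degrees of $\omega$-regular $k$-partitions are described by iterated labeled forests. There, the cycles of an automaton are equipped with nested preorders, one for each relevant level of the Borel hierarchy. The position of a partition in the FH is then read off from the labeled trees that can be mapped into these preorders (Theorem 2 of \cite{s21}). The trees are obtained by unfolding, and a morphism from a tree is constructed one edge at a time.

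In this paper we show that the same method works for PH, with probability distributions on strings in the role of cycles. It gives the following results.
\begin{enumerate}\itemsep-1mm
\item The narrowing-gap condition is necessary unless $\coNP\subseteq\NP/\poly$, in which case $\PH=\Sigma^p_3$. This proves the conjecture. In fact we classify all pairs of cardinality types, finite or not (Theorem \ref{gap}).
\item If PH does not collapse then the FH over PH does not collapse (Theorem \ref{fine}).
\item If PH does not collapse then every inclusion between levels of the Kosub--Wagner hierarchy comes from a fractional morphism (Theorem \ref{frac}). This yields new cases of the Embedding Conjecture, but not the whole of it.
\end{enumerate}
For the special pairs treated in \cite{hnos,nrrs}, a collapse to the second level is known, so for those pairs the earlier conclusions are stronger than ours.

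The tools are not new in themselves. Extracting advice from the minimax theorem by sampling goes back to \cite{ly,im}. Arguments with product distributions that end in a nonuniform collapse are known from the work on instance compression \cite{dr,de}. Alternating trees for the FH of sets are from \cite{s95}. Mapping a tree edge by edge is the arc consistency of constraint satisfaction \cite{fv}. What we add is that suitable distributions reproduce the nested preorders of \cite{s21} on any finite number of levels of PH simultaneously, and that this suffices for the problems above.

Section \ref{prel} contains the definitions. In Section \ref{tool} we construct the distributions and prove that labeled trees can be lifted along them. Section \ref{types} classifies the cardinality types, Section \ref{fh} treats the FH, and Section \ref{other} treats NP-partitions. We end with some open questions.

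Strings are over the alphabet $X=\{0,1\}$. The complement of $Y\subseteq X^*$ is $\overline{Y}$, and $\check{\mathcal C}$ is the class of complements of the sets in a class $\mathcal C$. Tuples of a fixed positive length are identified with strings by a bijection computable in polynomial time in both directions.

\section{Classes, functions, preorders}\label{prel}

In this section we fix the terminology from complexity theory and adapt some notions from \cite{s21}.

\subsection{Complexity classes and multivalued functions}\label{classes}

We write $\cL_n=\Sigma^p_{n+1}$ for $n<\omega$, so $\cL_0=\NP$. Each $\cL_n$ contains $\emptyset$ and $X^*$, is closed under union and intersection, and satisfies $\cL_n\cup\check{\cL}_n\subseteq\cL_{n+1}$. Thus $\{\cL_n\}$ is an $\omega$-base in the sense of \cite{s21}.

A set $Y$ is in $\cL_n/\poly$ if there are $E\in\cL_n$ and strings $w_\ell$ of length polynomial in $\ell$ such that $x\in Y$ iff $\langle x,w_{|x|}\rangle\in E$. For $N<\omega$ we consider the hypothesis
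\[
\check{\cL}_N\not\subseteq\cL_N/\poly. \tag{$H_N$}
\]
In particular, $(H_0)$ says that $\coNP\not\subseteq\NP/\poly$. Apart from the minimax theorem and Hoeffding's inequality, the only result we use without proof is the following theorem of C.~Yap \cite{yap}.

\begin{Proposition}\label{yap}
If $(H_N)$ fails then $\PH=\Sigma^p_{N+3}$.
\end{Proposition}

An {\em NP function} assigns to every string $x$ a set $f(x)$ of strings, called {\em solutions}, so that their lengths are bounded by a polynomial in $|x|$ and $\{\langle x,y\rangle\mid y\in f(x)\}\in\NP$. For $A\subseteq\omega\setminus\{0\}$, the class $\NPV{A}$ consists of the NP functions $f$ with $|f(x)|\in A\cup\{0\}$ for all $x$. A function $g$ is a {\em refinement} of $f$ if, for all $x$, we have $g(x)\subseteq f(x)$, and $g(x)\neq\emptyset$ whenever $f(x)\neq\emptyset$. The notation $\NPV{A}\subseteq_c\NPV{B}$ means that every function in $\NPV{A}$ has a refinement in $\NPV{B}$.

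A {\em gap function} for $(A,B)$ is a non-increasing function $\delta:A\to\omega$ such that $a-\delta(a)\in B$ for all $a\in A$. For $A=\{a_1<\cdots<a_m\}$, a gap function exists iff there are $b_1,\ldots,b_m\in B$ with
\[
a_1-b_1\geq a_2-b_2\geq\cdots\geq a_m-b_m\geq0.
\]
This is the {\em narrowing-gap condition} of \cite{how}.

\subsection{Preorders and typed trees}\label{preorders}

An {\em $\omega$-preorder} is a set with preorders $\leq_0,\leq_1,\ldots$ such that $x\leq_{n+1}y$ implies both $x\leq_ny$ and $y\leq_nx$. A set $U$ is {\em $\leq_n$-up} if $x\in U$ and $x\leq_ny$ imply $y\in U$. Note that in this case $U$ and its complement are both $\leq_j$-up for every $j>n$. We need two examples.

First, let $V$ be a finite set of variables, each $v\in V$ having a {\em type} $\tau(v)<\omega$. The {\em cube} $\{0,1\}^V$ is an $\omega$-preorder, where $a\leq_nb$ means that $a_v=b_v$ whenever $\tau(v)<n$, and $a_v\leq b_v$ whenever $\tau(v)=n$.

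Second, a {\em typed family} is a finite set $\cU$ of pairs $(U,j)$ with $U\in\cL_j$; we call $j$ the type of $U$. It makes $X^*$ an $\omega$-preorder. Here $x\leq_ny$ means that $x,y$ belong to the same sets of types less than $n$, and that $y$ belongs to every set of type $n$ that contains $x$. Each cone $\{y\mid x\leq_ny\}$ is an intersection of sets of type $n$, sets of smaller types, and complements of the latter. There are finitely many cones. Hence there are finitely many $\leq_n$-up sets, and all of them are in $\cL_n$.

A {\em typed tree} is a finite directed graph that becomes a tree when the directions are ignored, and in which every edge has a type $n<\omega$. A {\em morphism} from a typed tree to an $\omega$-preorder is a map $\eta$ on the vertices such that $\eta(s)\leq_n\eta(t)$ for each edge $s\to t$ of type $n$. Typed trees with labeled vertices are a flattened form of the iterated labeled trees of \cite{s21}, except that we allow edges to point towards the root.

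\section{Alternating trees in the polynomial hierarchy}\label{tool}

In this section we build the tool used in all our proofs. Throughout it, we fix $N$ and assume $(H_N)$.

\subsection{Hard pairs of distributions}\label{pairs}

Choose $K_N\in\cL_N$ with $\overline{K}_N\notin\cL_N/\poly$. By the quantifier description of PH, there are sets $K_n\in\cL_n$ for $n<N$, and increasing polynomials $q_1,\ldots,q_N$, such that
\begin{equation}\label{tower}
x\in K_n\iff\exists y\,(|y|=q_n(|x|)\wedge xy\notin K_{n-1})\qquad(0<n\leq N).
\end{equation}
These sets are fixed from now on. The next lemma says that a test from $\cL_n$ cannot noticeably prefer non-members of $K_n$ to members, if both are drawn from suitable distributions. It is essential that the lengths for different $n$ are polynomially related.

\begin{Lemma}\label{hard}
Let $E_n\in\cL_n$ for $n\leq N$, let $p$ be a polynomial, and let $\epsilon>0$. There are $m<\omega$ and, for each $n\leq N$, probability distributions $D^0_n$ on $\overline{K}_n$ and $D^1_n$ on $K_n$, concentrated on strings of length at most $m$, such that for all $z$ with $|z|\leq p(m)$,
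\begin{equation}\label{pair}
\Pr_{w\sim D^0_n}[\langle w,z\rangle\in E_n]\leq\Pr_{w\sim D^1_n}[\langle w,z\rangle\in E_n]+\epsilon.
\end{equation}
\end{Lemma}

{\em Proof.} Suppose that the assertion fails for some $E_n,p,\epsilon$. We show that $\overline{K}_N\in\cL_N/\poly$. Given a length $\ell$, put $\ell_N=\ell$, $\ell_{n-1}=\ell_n+q_n(\ell_n)$, and $m=\ell_0$. All these numbers are polynomially bounded in $\ell$. By our supposition, there is $n\leq N$ for which no pair $D^0_n,D^1_n$ concentrated on strings of length $\ell_n$ satisfies (\ref{pair}) for all $z$ with $|z|\leq p(m)$.

Let $r=\lceil2(\ell_n+1)/\epsilon^2\rceil$. We claim that there are strings $z_1,\ldots,z_r$ of length at most $p(m)$, and a number $t\leq r+1$, such that for all $w$ of length $\ell_n$,
\begin{equation}\label{threshold}
w\notin K_n\iff\langle w,z_i\rangle\in E_n\text{ for at least $t$ indices }i.
\end{equation}
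If $K_n$ contains no string of length $\ell_n$, take $t=0$. If it contains all of them, take $t=r+1$.

Otherwise, consider the following finite zero-sum game. One player chooses $u\notin K_n$ and $v\in K_n$ of length $\ell_n$. The other chooses $z$ with $|z|\leq p(m)$ and gains $E_n(\langle u,z\rangle)-E_n(\langle v,z\rangle)$, where $E_n$ is identified with its characteristic function. The marginals of any mixed strategy of the first player violate (\ref{pair}) for some $z$, so the value of the game is at least $\epsilon$. By the minimax theorem, there is a distribution of $z$ for which the probabilities $P(w)=\Pr_z[\langle w,z\rangle\in E_n]$ satisfy $P(u)\geq P(v)+\epsilon$ for all $u,v$ as above.

Draw $z_1,\ldots,z_r$ independently from this distribution. By Hoeffding's inequality, for a fixed $w$ the proportion of indices $i$ with $\langle w,z_i\rangle\in E_n$ differs from $P(w)$ by $\epsilon/2$ or more with probability at most $2e^{-r\epsilon^2/2}<2^{-\ell_n}$. So for some choice of $z_1,\ldots,z_r$ this happens for no $w$ of length $\ell_n$. For that choice, every $u\notin K_n$ has more such indices than every $v\in K_n$, and the claim follows.

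The right-hand side of (\ref{threshold}) is an $\cL_n$-predicate of $w$ and the advice $(t,z_1,\ldots,z_r)$: guess $t$ indices and verify all of them. If $n=N$, it defines $\overline{K}_N$ at length $\ell$. Let $n<N$. Substituting (\ref{threshold}) into (\ref{tower}), we define $K_{n+1}$ at length $\ell_{n+1}$ by an $\cL_n$-predicate with the same advice. Repeated use of (\ref{tower}) defines $K_j$ at length $\ell_j$ by an $\cL_{j-1}$-predicate, for $n<j\leq N$. Since $\check{\cL}_{N-1}\subseteq\cL_N$, we again obtain an $\cL_N$-predicate defining $\overline{K}_N$ at length $\ell$.

This predicate depends only on $n$, which we include in the advice. The advice has length polynomial in $\ell$. Thus $\overline{K}_N\in\cL_N/\poly$, a contradiction.
\qed

\subsection{Lifting typed trees}\label{lifting}

Let $V$ be a non-empty finite set of variables of types at most $N$. We view a string $x$ as a tuple $(x_v)_{v\in V}$ and define $\chi(x)\in\{0,1\}^V$ by
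\[
\chi(x)_v=1\iff x_v\in K_{\tau(v)}.
\]
Let $\cU$ be a typed family with types at most $N$, and equip $X^*$ with its $\omega$-preorder. The next theorem connects this $\omega$-preorder with that of the cube.

\begin{Theorem}\label{transfer}
There are finitely supported probability distributions $\mu_a$ on $X^*$, for $a\in\{0,1\}^V$, such that:
\begin{enumerate}\itemsep-1mm
\item $\chi(x)=a$ for every $x$ in the support of $\mu_a$;
\item if $n\leq N$, $a\leq_nb$, and $U\subseteq X^*$ is $\leq_n$-up, then $\mu_a(U)\leq\mu_b(U)$.
\end{enumerate}
\end{Theorem}

{\em Proof.} Let $E_n$ consist of the pairs $\langle w,z\rangle$ of the following kind. The string $z$ codes a variable $v$, strings $x_u$ for all $u\neq v$, and the name of one of the finitely many $\leq_n$-up sets $U$; and the tuple completed by $x_v=w$ belongs to $U$. Then $E_n\in\cL_n$. Choose a polynomial $p$ such that $|z|\leq p(m)$ whenever all $x_u$ have length at most $m$.

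Given $\epsilon>0$, take the distributions from Lemma \ref{hard}. Let $D_a$ be the distribution of tuples whose components $x_v$ are drawn independently from $D^{a_v}_{\tau(v)}$. It is concentrated on $\chi^{-1}(a)$.

Suppose that $a,b$ differ only at $v$, with $a_v=0$ and $b_v=1$, and that $U$ is $\leq_{\tau(v)}$-up. Averaging (\ref{pair}) over the other components gives
\begin{equation}\label{step}
D_a(U)\leq D_b(U)+\epsilon.
\end{equation}
Now let $a\leq_nb$ and let $U$ be $\leq_n$-up. Pass from $a$ to $b$ by changing one coordinate at a time. Coordinates of types less than $n$ do not change. A coordinate of type $n$ can only change from 0 to 1, and then (\ref{step}) applies. If a coordinate of type $j>n$ changes, then (\ref{step}) applies to both $U$ and $\overline{U}$, as both are $\leq_j$-up. So the probability of $U$ changes by at most $\epsilon$, whichever the direction. Altogether,
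\begin{equation}\label{hybrid}
D_a(U)\leq D_b(U)+|V|\epsilon.
\end{equation}

It remains to remove $\epsilon$. Call two strings alike if they have the same value of $\chi$ and belong to the same sets of $\cU$. There are finitely many classes of alike strings, and every $\leq_n$-up set is a union of classes. Fix a representative in each class, and move the $D_a$-mass of the class to its representative. This preserves (\ref{hybrid}) and the concentration on $\chi^{-1}(a)$. The resulting families of distributions lie in a compact set that does not depend on $\epsilon$. Any limit point, as $\epsilon\to0$, has the required properties.
\qed

\medskip
Let $R_a$ denote the support of $\mu_a$. It is non-empty.

\begin{Lemma}\label{arc}
Let $n\leq N$ and $a\leq_nb$. For every $x\in R_a$ there is $y\in R_b$ with $x\leq_ny$. For every $y\in R_b$ there is $x\in R_a$ with $x\leq_ny$.
\end{Lemma}

{\em Proof.} For $x\in R_a$, the set $U=\{y\mid x\leq_ny\}$ is $\leq_n$-up, so $\mu_b(U)\geq\mu_a(U)>0$. For $y\in R_b$, the complement of $W=\{x\mid x\leq_ny\}$ is $\leq_n$-up, so $\mu_a(W)\geq\mu_b(W)>0$.
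\qed

\begin{Corollary}\label{lift}
Let $T$ be a typed tree with types at most $N$, and let $\theta:T\to\{0,1\}^V$ be a morphism. Then there is a morphism $\eta:T\to X^*$ with $\chi\circ\eta=\theta$.
\end{Corollary}

{\em Proof.} Choose a vertex $s$ and any $\eta(s)\in R_{\theta(s)}$. Add the other vertices one by one, keeping the treated part connected. A new vertex $t$ is joined to that part by exactly one edge, so Lemma \ref{arc} provides a suitable $\eta(t)\in R_{\theta(t)}$.
\qed

\section{Classifying the cardinality types}\label{types}

In this section we prove our main result. For finite $A$ and $B$, item (1) is from \cite{how}, and item (2) confirms the conjecture made there.

\begin{Theorem}\label{gap}
Let $A,B$ be arbitrary sets of positive integers.
\begin{enumerate}\itemsep-1mm
\item If $(A,B)$ has a gap function then $\NPV{A}\subseteq_c\NPV{B}$.
\item If $(A,B)$ has no gap function and $\NPV{A}\subseteq_c\NPV{B}$, then $\coNP\subseteq\NP/\poly$, and hence $\PH=\Sigma^p_3$.
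\end{enumerate}
\end{Theorem}

The two items are treated in separate subsections.

\subsection{Constructing a refinement}\label{suff}

The construction of \cite{how} works for infinite types as well, because a gap function has only finitely many values.

\medskip
{\em Proof of Theorem \ref{gap}(1).} Let $\delta$ be a gap function. For each value of $\delta$, take the least element of $A$ at which it is attained, and let $A_0$ be the finite set of these elements. Given $f\in\NPV{A}$, let $g(x)$ consist of those $y\in f(x)$ for which there is $e\in A_0$ such that $f(x)$ has at least $e$ elements, and at least $\delta(e)$ elements of $f(x)$ precede $y$ in the length-lexicographic order. This is verified by guessing a bounded number of solutions, so $g$ is an NP function.

If $f(x)$ is empty then so is $g(x)$. If $|f(x)|=a\in A$ then the least of the numbers $\delta(e)$, for $e\in A_0$ with $e\leq a$, is $\delta(a)$. Hence $g(x)$ is obtained from $f(x)$ by deleting its first $\delta(a)$ elements, and $|g(x)|=a-\delta(a)\in B$. Thus $g$ is a refinement of $f$ in $\NPV{B}$.
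\qed

\subsection{Extracting a gap function}\label{nec}

For the other direction, we unfold the poset of possible solution sets into a tree of descending chains, and descend along a branch that is chosen according to the behaviour of the refinement.

\begin{Proposition}\label{finite}
Assume $(H_0)$. If $A$ is finite and $\NPV{A}\subseteq_c\NPV{B}$, then $(A,B)$ has a gap function.
\end{Proposition}

{\em Proof.} The case $A=\emptyset$ is trivial, so let $A=\{a_1<\cdots<a_m\}$. Fix a set $S_m$ of $a_m$ strings. We apply Section \ref{tool} with $N=0$ and
\[
V=\{S\subseteq S_m\mid |S|\in A\},
\]
all variables being of type 0. For $c\in\{0,1\}^V$, let $Z(c)=\{S\in V\mid c_S=0\}\cup\{S_m\}$. If $Z(c)$ is a chain under inclusion, let $F(c)$ be its least member. Otherwise, let $F(c)=\emptyset$.

If $c\leq_0c'$ then $Z(c')\subseteq Z(c)$. A subset of a chain is a chain, so $F(c)\subseteq F(c')$. Put $f(x)=F(\chi(x))$. By the monotonicity of $F$, for each $y\in S_m$ the condition $y\in f(x)$ is a positive Boolean combination of the conditions $x_S\in K_0$. Hence $f$ is an NP function, and clearly $f\in\NPV{A}$.

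Let $g\in\NPV{B}$ be a refinement of $f$. Let $\cU$ consist of the NP sets $\{x\mid y\in g(x)\}$, $y\in S_m$, with type 0. Then $x\leq_0x'$ iff $g(x)\subseteq g(x')$. Take the sets $R_c$ from Subsection \ref{lifting}.

For $j=m,m-1,\ldots,1$ we choose a set $S_j$ of size $a_j$, a point $c^j$ with $Z(c^j)=\{S_j\subset\cdots\subset S_m\}$, and a string $x^j\in R_{c^j}$. Then $f(x^j)=S_j$. So $g(x^j)$ is a non-empty subset of $S_j$, and its size $b_j$ belongs to $B$.

Let $c^m$ be the point with all coordinates equal to 1, and let $x^m\in R_{c^m}$ be arbitrary. Suppose that $j<m$ and the choices for $j+1$ are made. Obtain $S_j$ from $S_{j+1}$ by deleting $a_{j+1}-a_j$ elements, taking them from $g(x^{j+1})$ as long as possible. Obtain $c^j$ from $c^{j+1}$ by setting the coordinate $S_j$ to 0. Then $c^j\leq_0c^{j+1}$, so by Lemma \ref{arc} there is $x^j\in R_{c^j}$ with $g(x^j)\subseteq g(x^{j+1})$.

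We have $\emptyset\neq g(x^j)\subseteq S_j\cap g(x^{j+1})$. Therefore the deletion did not exhaust $g(x^{j+1})$, and all the deleted elements came from this set. It follows that
\[
b_j\leq b_{j+1}-(a_{j+1}-a_j),\quad\text{that is,}\quad a_j-b_j\geq a_{j+1}-b_{j+1}.
\]
Since also $b_m\leq a_m$, the map $a_j\mapsto a_j-b_j$ is a gap function.
\qed

\medskip
{\em Proof of Theorem \ref{gap}(2).} Assume $(H_0)$ and $\NPV{A}\subseteq_c\NPV{B}$. For every finite initial segment $A'$ of $A$ we have $\NPV{A'}\subseteq\NPV{A}$, so $(A',B)$ has a gap function by Proposition \ref{finite}. These gap functions form a tree under extension. The tree is finitely branching because $\delta(a)<a$. By K\"onig's lemma, $(A,B)$ has a gap function. So, under the assumptions of item (2), $(H_0)$ fails, and Proposition \ref{yap} applies.
\qed

\medskip
The descent may really need more than one step. For example, let $A=\{3,6,9\}$ and $B=\{2,4,6,8\}$. Every two-element subset of $A$ has a gap function with respect to $B$. But a gap function for $A$ would satisfy $\delta(3)=1$, hence $\delta(6)=0$, hence $\delta(9)=0$, although $9\notin B$.

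\section{The fine hierarchy over PH}\label{fh}

In this section we use all the preorders $\leq_n$ to extend Kadin's theorem to the FH. We first recall the definition of its levels from \cite{s94,s95}.

The classes $\cS^n_\alpha$, for $n<\omega$ and $\alpha<\varepsilon_0$, are defined by induction on $\alpha$. Let $\cS^n_0=\{\emptyset\}$, and $\cS^n_{\omega^\gamma}=\cS^{n+1}_\gamma$ for $\gamma>0$. We call the remaining ordinals {\em composite}. With a composite $\alpha$ we associate ordinals $\beta,\rho<\alpha$ as follows. If $\alpha$ is a successor, then $\alpha=\beta+1$ and $\rho=0$. Otherwise $\alpha=\beta+\rho$, where $\rho=\omega^\gamma$ is the last term of the Cantor normal form of $\alpha$, and $\beta>0$ is the sum of the preceding terms. Note that $\beta\geq\omega$ whenever $\alpha\geq\omega$.

For composite $\alpha$, a set $Y$ is in $\cS^n_\alpha$ iff there are
\[
U_0,U_1\in\cL_n,\qquad Y_0\in\cS^n_\beta,\qquad Y_1\in\check{\cS}^n_\beta,\qquad Y_2\in\cS^n_\rho
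\]
such that $Y$ agrees with $Y_0$ on $U_0$, with $Y_1$ on $U_1$, and with $Y_2$ outside $U_0\cup U_1$. This is the operation Bisep of \cite{s95}. We call $(U_0,U_1,Y_0,Y_1,Y_2)$ a {\em representation} of $Y$.

The {\em FH over PH} is the sequence of classes $\cS_\alpha=\cS^0_\alpha$. Its finite levels form the Boolean hierarchy over NP, while $\cS_\omega=\Sigma^p_2$, $\cS_{\omega^\omega}=\Sigma^p_3$, and so on. Only finitely many classes $\cL_j$ occur in the definition of a given level.

\begin{Theorem}\label{fine}
Let $\alpha<\varepsilon_0$, and let only classes $\cL_j$ with $j\leq N$ occur in the definition of $\cS_\alpha$. If $\cS_\alpha=\check{\cS}_\alpha$ then $\PH=\Sigma^p_{N+3}$. In particular, if PH does not collapse then no level of the FH over PH is closed under complement.
\end{Theorem}

We attach a labeled tree to each level, show that it is an obstruction to membership in the dual level, and then find it inside a set of the level itself.

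\subsection{Trees as obstructions}\label{obstr}

We define rooted typed trees $T^n_\alpha$ with vertices labeled by 0 and 1. All their edges point away from the root and have types at least $n$. By $\overline{T}$ we denote the tree $T$ with the labels 0 and 1 interchanged.
\begin{enumerate}\itemsep-1mm
\item For finite $\alpha$, $T^n_\alpha$ is a path with $\alpha$ edges of type $n$, labeled $0,1,0,\ldots$ starting from the root.
\item For $\gamma>0$, $T^n_{\omega^\gamma}=T^{n+1}_\gamma$.
\item For infinite composite $\alpha$, take disjoint copies of $T^n_\rho$, $T^n_\beta$ and $\overline{T}^n_\beta$. The root of the first copy is the root of $T^n_\alpha$. Join it to the roots of the other two copies by edges of type $n$.
\end{enumerate}
In item 3, all edges of $T^n_\rho$ have types greater than $n$. For a subset $Y$ of an $\omega$-preorder, we write $T\leq Y$ if there is a morphism $\eta$ from $T$ such that $\eta(t)\in Y$ exactly when $t$ has label 1.

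Let $Y\in\cS^n_\alpha$. Choose a representation of $Y$, then representations of $Y_0$, $\overline{Y}_1$, $Y_2$, and so on, following the inductive definition. Collect all the sets $U_0,U_1$ that appear, each with the index of the class $\cL_j$ from which it is taken. We say that a typed family {\em supports} $Y\in\cS^n_\alpha$ if it contains such a collection. The next lemma is the easy half of the alternating tree theorem \cite{s95,s21}; we prove it in the form we need.

\begin{Lemma}\label{obstruction}
If $\cU$ supports $Y\in\cS^n_\alpha$, then in the $\omega$-preorder of $\cU$ we have $\overline{T}^n_\alpha\not\leq Y$. Equivalently, $T^n_\alpha\not\leq\overline{Y}$.
\end{Lemma}

{\em Proof.} We use induction on $\alpha$, for all $n$ at once. For $\alpha=0$, the set $Y$ is empty and the only vertex of $\overline{T}^n_0$ has label 1. The case $\alpha=\omega^\gamma$ with $\gamma>0$ follows from the induction hypothesis for $n+1$ and $\gamma$.

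Let $\alpha$ be composite, let $(U_0,U_1,Y_0,Y_1,Y_2)$ be the chosen representation, and suppose that $\eta$ witnesses $\overline{T}^n_\alpha\leq Y$. The tree $\overline{T}^n_\alpha$ contains a copy of $\overline{T}^n_\beta$ and a copy of $T^n_\beta$. For finite $\alpha$, these are obtained by deleting the last and the first vertex, respectively. Let $x$ be the image of the root. The sets $U_0,U_1$ are $\leq_j$-up for all $j\geq n$, so if one of them contains $x$ then it contains the whole image of $\eta$.

If $x\in U_0$, we get $\overline{T}^n_\beta\leq Y_0$. If $x\in U_1$, we get $T^n_\beta\leq Y_1$. Both contradict the induction hypothesis. Finally, let $x\notin U_0\cup U_1$. The complement of $U_0\cup U_1$ is $\leq_j$-up for all $j>n$, so it contains the image of the copy of $\overline{T}^n_\rho$ at the root. (For finite $\alpha$, this copy is the root alone.) Thus $\overline{T}^n_\rho\leq Y_2$, again a contradiction.
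\qed

\subsection{Realising the trees}\label{realise}

The bases used in \cite{s21} have the reduction property, which allows one to make $U_0,U_1$ disjoint. The class NP lacks this property unless PH collapses \cite{grs}. We therefore have to control what happens on $U_0\cap U_1$.

\begin{Lemma}\label{closure}
Let $Y\in\cS^n_\alpha$.
\begin{enumerate}\itemsep-1mm
\item If $\alpha>0$ and $W\in\cL_n\cap\check{\cL}_n$, then $Y\cap W$ and $Y\cup W$ are in $\cS^n_\alpha$.
\item If $\alpha\geq\omega$ and $U\in\cL_n$, then $Y\setminus U$ and $Y\cup U$ are in $\cS^n_\alpha$.
\end{enumerate}
\end{Lemma}

{\em Proof.} (1) We use induction on $\alpha$. The case $\alpha=\omega^\gamma$ with $\gamma>0$ follows from the hypothesis for $n+1$ and $\gamma$. For composite $\alpha$, a representation $(U_0,U_1,Y_0,Y_1,Y_2)$ of $Y$ gives the representations
\[
(U_0\cap W,\,U_1\cap W,\,Y_0,\,Y_1,\,Y_2\cap W),\qquad(U_0\setminus W,\,U_1\cup W,\,Y_0,\,Y_1\cup W,\,Y_2)
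\]
of $Y\cap W$ and $Y\cup W$, respectively. Here $Y_2\cap W\in\cS^n_\rho$ and $Y_1\cup W\in\check{\cS}^n_\beta$. This holds trivially if the ordinal in question is 0, and by induction otherwise.

(2) For $\alpha=\omega^\gamma$, apply (1) to $\cS^{n+1}_\gamma$, since $U\in\cL_{n+1}\cap\check{\cL}_{n+1}$. For composite $\alpha$ we have $\beta\geq\omega$. By induction, both $\cS^n_\beta$ and $\check{\cS}^n_\beta$ are closed under the two operations. Therefore
\[
(U_0\cup U,\,U_1,\,Y_0\setminus U,\,Y_1\setminus U,\,Y_2),\qquad(U_0\cup U,\,U_1,\,Y_0\cup U,\,Y_1\cup U,\,Y_2)
\]
are representations of $Y\setminus U$ and $Y\cup U$, respectively.
\qed

\medskip
For a Boolean function $h$ on $\{0,1\}^V$ and sets $P=(P_v)_{v\in V}$, let $h(P)$ be the corresponding Boolean combination of the sets $P_v$.

\begin{Lemma}\label{function}
For all $n$ and $\alpha$ there are a finite set $V$ of typed variables and a function $h=h^n_\alpha:\{0,1\}^V\to\{0,1\}$ such that:
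\begin{enumerate}\itemsep-1mm
\item $h(P)\in\cS^n_\alpha$ whenever $P_v\in\cL_{\tau(v)}$ for all $v\in V$;
\item $T^n_\alpha\leq h^{-1}(1)$ in the cube $\{0,1\}^V$.
\end{enumerate}
If $j$ is the type of a variable or of an edge of $T^n_\alpha$, then $\cL_j$ occurs in the definition of $\cS^n_\alpha$. For $\alpha>0$, the set $V$ is non-empty.
\end{Lemma}

{\em Proof.} We use induction on $\alpha$; the last two assertions will be evident from the construction. Let $h^n_0=0$, with no variables, and $h^n_{\omega^\gamma}=h^{n+1}_\gamma$ for $\gamma>0$.

For finite $\alpha=\beta+1$, take variables $v_1,\ldots,v_\alpha$ of type $n$ and put $h=v_1\wedge\neg h^n_\beta(v_2,\ldots,v_\alpha)$. If $Y_0=h^n_\beta(P_{v_2},\ldots,P_{v_\alpha})$, then $(\emptyset,P_{v_1},Y_0,\overline{Y}_0,\emptyset)$ represents $h(P)$. The value of $h$ at $1^i0^{\alpha-i}$ is the parity of $i$, and these points form the required path.

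Let $\alpha$ be infinite and composite. Take two variables $u_0,u_1$ of type $n$, two disjoint copies $p,q$ of the variables of $h^n_\beta$, and a further disjoint copy $r$ of the variables of $h^n_\rho$. Put
\[
h(u_0,u_1,p,q,r)=
\begin{cases}
h^n_\rho(r),&\text{if }u_0=0,\ u_1=0,\\
h^n_\beta(p),&\text{if }u_0=1,\ u_1=0,\\
\neg h^n_\beta(q),&\text{if }u_0=0,\ u_1=1,\\
0,&\text{if }u_0=1,\ u_1=1.
\end{cases}
\]
Substitute sets $U_0,U_1$ for $u_0,u_1$, and tuples of sets $P,Q,R$ for $p,q,r$. The resulting set has the representation
\[
\bigl(U_0,\ U_1,\ h^n_\beta(P)\setminus U_1,\ \overline{h^n_\beta(Q)\cup U_0},\ h^n_\rho(R)\bigr).
\]
Its components are in the right classes by induction and Lemma \ref{closure}(2), since $\beta\geq\omega$. This proves (1).

For (2), let $\theta_\beta,\theta_\rho$ be the morphisms given by induction, and let $o_\beta,o_\rho$ be their values at the roots. Send a vertex $t$ of the copy of $T^n_\rho$, $T^n_\beta$, or $\overline{T}^n_\beta$, respectively, to
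\[
(0,0,o_\beta,o_\beta,\theta_\rho(t)),\qquad(1,0,\theta_\beta(t),o_\beta,o_\rho),\qquad(0,1,o_\beta,\theta_\beta(t),o_\rho).
\]
Along an edge inside a copy, only one block of variables changes, and it does so according to the type of the edge. Along each of the two new edges, one variable of type $n$ changes from 0 to 1. So this map is a morphism, and the values of $h$ agree with the labels.
\qed

\medskip
{\em Proof of Theorem \ref{fine}.} By Proposition \ref{yap}, it suffices to derive $\cS_\alpha\neq\check{\cS}_\alpha$ from $(H_N)$. This is clear for $\alpha=0$, so let $\alpha>0$. Take $V$ and $h=h^0_\alpha$ from Lemma \ref{function}, and let
\[
Y=\{x\mid h(\chi(x))=1\}.
\]
By Lemma \ref{function}(1), $Y\in\cS_\alpha$. Suppose that also $\overline{Y}\in\cS_\alpha$, and let $\cU$ be a typed family with types at most $N$ that supports this membership. By Lemma \ref{function}(2), there is a morphism $\theta$ witnessing $T^0_\alpha\leq h^{-1}(1)$. By Corollary \ref{lift}, it lifts to a morphism $\eta$ into the $\omega$-preorder of $\cU$ with $\chi\circ\eta=\theta$. Then $\eta$ witnesses $T^0_\alpha\leq Y$. This contradicts Lemma \ref{obstruction}, applied to $\overline{Y}$.
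\qed

\section{Other classes: NP-partitions}\label{other}

In this section we describe what the method gives for the Embedding Conjecture, and where it stops.

A {\em $k$-poset} is a finite poset $G$ with a labeling $\lambda:G\to\{0,\ldots,k-1\}$. It is a {\em $k$-lattice} if $G$ is a lattice. As in \cite{s21}, $G\leq_hG'$ means that there is a monotone label-preserving map from $G$ to $G'$. Let $\NP(G)$ be the class of $k$-partitions $\lambda\circ\varphi$, where $\varphi:X^*\to G$ is such that the preimage of every up-set is in NP. Up to reversing the order, these are the classes of \cite{kw,ko}.

Clearly, $G\leq_hG'$ implies $\NP(G)\subseteq\NP(G')$. The Embedding Conjecture \cite{kw} is the converse for $k$-lattices, assuming that PH does not collapse. Under this assumption, it is shown in \cite{kw}, among other partial results, that if $\NP(G)\subseteq\NP(G')$ then every labeled chain that maps to $G$ also maps to $G'$.

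A {\em fractional morphism} from $(G,\lambda)$ to $(G',\lambda')$ is a family of probability distributions $\nu_g$ on $G'$, for $g\in G$, with two properties: $\nu_g$ is concentrated on the elements with label $\lambda(g)$, and $\nu_g(U)\leq\nu_{g'}(U)$ whenever $g\leq g'$ and $U$ is an up-set. The maps witnessing $G\leq_hG'$ are the fractional morphisms that consist of point masses.

\begin{Theorem}\label{frac}
Assume that $\coNP\not\subseteq\NP/\poly$. Let $G$ be a $k$-lattice and $G'$ a $k$-poset with $\NP(G)\subseteq\NP(G')$. Then:
\begin{enumerate}\itemsep-1mm
\item There is a fractional morphism from $G$ to $G'$.
\item If $P\leq_hG$ and the undirected Hasse diagram of the $k$-poset $P$ has no cycles, then $P\leq_hG'$. In particular, this holds for the forest unfolding of $G$.
\item If $G'$ is a lattice in which the elements with any given label are closed under binary joins, then $G\leq_hG'$. The same holds with meets in place of joins.
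\end{enumerate}
\end{Theorem}

{\em Proof.} Apply Section \ref{tool} with $N=0$ and $V=G$. Put $\varphi(x)=\bigvee\{v\mid\chi(x)_v=1\}$. This is a monotone function of $\chi(x)$, so $\lambda\circ\varphi\in\NP(G)$. Hence $\lambda\circ\varphi=\lambda'\circ\psi$ for some $\psi:X^*\to G'$ under which all up-sets have preimages in NP. Let $\cU$ consist of these preimages. Then $x\leq_0y$ iff $\psi(x)\leq\psi(y)$.

Let $a(g)$ be the characteristic vector of $\{v\mid v\leq g\}$. The map $g\mapsto a(g)$ is monotone. If $\chi(x)=a(g)$ then $\varphi(x)=g$, so $\psi(x)$ has label $\lambda(g)$.

(1) Let $\nu_g$ be the image of $\mu_{a(g)}$ under $\psi$, and use Theorem \ref{transfer}.

(2) Let $\theta$ witness $P\leq_hG$. Each component of the Hasse diagram of $P$ is a typed tree with edges of type 0. Lift $t\mapsto a(\theta(t))$ to a map $\eta$ by Corollary \ref{lift}. Then $\psi\circ\eta$ witnesses $P\leq_hG'$.

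(3) Send $g$ to the join of $\psi(R_{a(g)})$. This element has label $\lambda(g)$, and the map is monotone by the first assertion of Lemma \ref{arc}. For meets, use the second assertion.
\qed

\medskip
Item (3) proves the Embedding Conjecture, for instance, for arbitrary $G$ whenever each label occupies a chain in $G'$.

In general, a fractional morphism need not yield a morphism. This is the difference between stochastic and realizable monotonicity studied in \cite{fm}. Let $G$ be the lattice of subsets of a three-element set, with eight different labels. Its six middle elements form a hexagon in the Hasse diagram. Obtain the lattice $G'$ by replacing this hexagon with its connected double cover, a cycle of length twelve, and keeping the labels. The uniform distributions on the fibres form a fractional morphism. But $G\not\leq_hG'$, because the hexagon does not lift to a closed path. Theorem \ref{frac} says nothing about this pair, so the full Embedding Conjecture remains open.

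\section{Future work}\label{open}

The pair just described seems to be a natural test case for the Embedding Conjecture. One would like either to derive a collapse of PH from $\NP(G)\subseteq\NP(G')$, or to construct an oracle relative to which this inclusion holds and PH is infinite. We also do not know whether the collapse in Theorem \ref{gap}(2) can always be improved to the second level. The types $\{3,6,9\}$ and $\{2,4,6,8\}$ would be a good place to start.

\end{document}
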